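\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}

\begin{document}
\title{An open image theorem for curves defined by quadratic iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\phi(x)=(x-\gamma)^2+c$ be a stable, post-critically infinite polynomial over a number field. We prove unconditionally that, for all large $n$, the Jacobian of $y^2=(x-c)\phi^n(x)$ has geometric endomorphism ring $\Z$ and open adelic Galois image in $\GSp_{2^n}(\widehat{\Z})$. For every irreducible $x^2+c\in\Z[x]$ and every $n$, we also determine the absolutely simple factors of the Jacobian of $y^2=\phi^n(x)$.
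\end{abstract}

\bigskip

Serre's open image theorem is the model for much of dynamical Galois theory. Jones has conjectured that, apart from some explicit exceptions, the Galois group of the iterates of a quadratic map has finite index in the automorphism group of the preimage tree \cite[Conjecture 3.11]{JonesSurvey}. Over number fields this is open even for $x^2+3$, and the general results depend on hypotheses such as the $abc$ conjecture \cite{GNT}. The preimage tree can also be read off from the $2$-torsion of a sequence of hyperelliptic Jacobians. In this paper we prove an open image theorem for the Tate modules of these Jacobians, with no unproved hypothesis.

Throughout, $K$ is a number field with absolute Galois group $G_K$, and $\phi(x)=(x-\gamma)^2+c$ with $\gamma,c\in K$. We write $\phi^n$ for the $n$th iterate and $a_n:=\phi^n(\gamma)$ for the critical orbit, so that $a_1=c$.

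\begin{definition}
The polynomial $\phi$ is \emph{stable} if $\phi^n$ is irreducible over $K$ for every $n\geq1$. It is \emph{post-critically infinite} if the $a_n$ are pairwise distinct.
\end{definition}

If $\phi$ is stable, then no iterate vanishes at $\gamma$, $c$ or $0$. Hence the equations
\[
C_n:\;y^2=\phi^n(x)\qquad\text{and}\qquad B_n:\;y^2=F_n(x):=(x-c)\,\phi^n(x)
\]
define curves of genus $2^{n-1}-1$ and $2^{n-1}$. The two involutions $(x,y)\mapsto(2\gamma-x,\pm y)$ of $C_n$ have quotients $C_{n-1}$ and $B_{n-1}$, and this gives Hindes's isogeny \cite[Proposition 2.1]{HindesCurves}
\begin{equation}\label{decomp}
J(C_n)\sim J(B_1)\times J(B_2)\times\dots\times J(B_{n-1}).
\end{equation}
Hindes raised the problem of decomposing $J(C_n)$ completely and of computing the endomorphism rings that occur \cite[\S2]{HindesCurves}. For $\phi=x^2-2$ he showed that each $J(B_n)$ is absolutely simple with complex multiplication. He also showed that $J(B_n)$ is simple over $\Q$ when $\phi\equiv x^2-2$ modulo a prime $p\equiv\pm3\bmod 8$. We will prove a property much stronger than simplicity.

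\begin{definition}
A principally polarized abelian variety $A/K$ of dimension $g$ has \emph{open image} if the action of $G_K$ on the torsion of $A$ has open image in $\GSp_{2g}(\widehat{\Z})$.
\end{definition}

The usual criteria for open image do not apply here. Zarhin's results on the curves $y^2=(x-t)h(x)$ require $h$ to have alternating or symmetric Galois group \cite{Zarhin}, whereas the Galois group of $\phi^n$ is a $2$-group. Hall's criterion \cite{Hall} needs a prime of toric dimension one. A primitive prime divisor of $a_{n+1}$ would supply such a prime (see Proposition \ref{primitive} below), but for general $\phi$ these divisors are known to exist for all large $n$ only conditionally \cite{GNT}. Finally, even if the endomorphism ring is known to be $\Z$, Pink's theorem \cite{Pink} excludes the dimensions in which $2g$ is an odd power, and $2g=2^n$ is of this form unless $n$ is a power of $2$.

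We work instead with the $4$-torsion. It converts a failure of open image into the statement that $a_{n+1}$ or $a_na_{n+1}$ is a square in a number field that does not depend on $n$. This yields an integral point on one of two fixed curves, and so bounds $n$.

\begin{theorem}[Open Image Theorem]\label{main}
Let $K$ be a number field, and let $\phi(x)=(x-\gamma)^2+c\in K[x]$ be stable and post-critically infinite. There is an effectively computable $n_0$ such that the following hold for all $n\geq n_0$.
\begin{enumerate}
\item $\End_{\bar K}(J(B_n))=\Z$. In particular, $J(B_n)$ is absolutely simple.
\item The Mumford--Tate group of $J(B_n)$ is $\GSp_{2^n}$, and the Mumford--Tate conjecture holds for $J(B_n)$.
\item $J(B_n)$ has open image.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $J=J(B_n)$, and let $R$ be the set of roots of $\phi^n$. For a root $\alpha$ of $F_n$, let $e_\alpha\in J[2]$ be the class of $(\alpha,0)-\infty$. The $e_\beta$ with $\beta\in R$ form a basis of $J[2]$, and $e_c=\sum_{\beta\in R}e_\beta$. Writing the Weil pairing additively, we have $\langle e_\alpha,e_{\alpha'}\rangle=1$ for $\alpha\neq\alpha'$. In particular, $\langle v,e_c\rangle$ is the sum of the coordinates of $v$ in this basis.

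Let $T$ be the $2$-adic Tate module of $J$, and put $V=T\otimes\Q_2$ and $\bar V=V\otimes\bar\Q_2$. Let $G$ be the image of $G_K$ in $\GL(T)$, and let $\mathbf G\subseteq\GSp(V)$ be its Zariski closure, with identity component $\mathbf G^0$ and Lie algebra $\mathfrak g$. Since $G_K$ acts on $R$ through a $2$-group, $G$ is a pro-$2$ group. Our goal is to show that $\mathbf G=\GSp(V)$ for large $n$.

The first lemma uses the fact that a $2$-group acting on a nonzero $\F_2$-vector space has a nonzero fixed vector. Stoll applies this fact to the permutation module $\F_2^R$ in his maximality criterion \cite[Lemma 1.6]{Stoll}; we apply it to lattices in $V$.

\begin{lemma}\label{lattice}
Let $L/K$ be a finite extension over which $\phi^n$ is irreducible. If $a_{n+1}$ is not a square in $L$, then $V$ is an irreducible $G_L$-module. If in addition $n\geq2$ and $a_na_{n+1}$ is not a square in $L$, then it is absolutely irreducible.
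\end{lemma}

\begin{proof}
In this proof, ``invariant'' means invariant under $G_L$. Let $\tilde e\in T$ be a lift of $e_c\in T/2T$, and define invariant lattices $T^-\subset T\subset T^+$ by
\[
T^-=\{v\in T:\langle v,\tilde e\rangle\equiv0\bmod2\},\qquad T^+=T+\Z_2\cdot\tfrac12\tilde e .
\]
As $G_L$ is transitive on $R$, the module $T/2T$ has only one invariant line and only one invariant hyperplane. As $G_L$ acts on it through a $2$-group, every nonzero submodule contains this line and every proper submodule lies in this hyperplane. Hence every proper invariant submodule of $T$ lies in $T^-$, and every invariant submodule of $V$ that strictly contains $T$ contains $T^+$.

We compute the action on $T^+/T^-$, which has order $4$. Let $Q\in J[4]$ be the image of $\tilde e$, so that $2Q=e_c$. An element $\sigma$ acts trivially on $T^+/T^-$ if and only if $\frac12(\sigma\tilde e-\tilde e)\in T^-$, that is, if and only if $\langle\sigma Q-Q,e_c\rangle=0$. By the explicit form of $2$-descent \cite{Schaefer}, the character $\sigma\mapsto\langle\sigma Q-Q,e_c\rangle$ is the Kummer character of the value of $x-c$ on a divisor representing $2Q$, the point $\infty$ being ignored. Using the divisor $\sum_\beta((\beta,0)-\infty)$, we obtain the value $\prod_\beta(\beta-c)=\phi^n(c)=a_{n+1}$. Therefore
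\begin{equation}\label{link}
\sigma\text{ acts trivially on }T^+/T^-\iff\sigma\text{ fixes }\sqrt{a_{n+1}}.
\end{equation}

We claim that every invariant $\Z_2$-submodule $\Lambda\subseteq V$ satisfies
\begin{equation}\label{compare}
\Lambda\subseteq T\quad\text{or}\quad T\subseteq\Lambda.
\end{equation}
Indeed, if $\Lambda\not\subseteq T$, then $\Lambda+T\supseteq T^+$, so $\Lambda$ contains some $v\in T^+\setminus T$. Choose $\sigma\in G_L$ moving $\sqrt{a_{n+1}}$. By (\ref{link}), the element $\sigma v-v$ of $\Lambda\cap T$ is not in $T^-$. Hence $\Lambda\cap T=T$, as claimed. Applying (\ref{compare}) to a nonzero invariant subspace shows that $V$ is irreducible.

Now let $n\geq2$, and consider the division algebra $D=\End_{G_L}(V)$ with its order $\mathcal O=\{u\in D:uT\subseteq T\}$. We must show that $D=\Q_2$. By (\ref{compare}), a nonzero $u\in D$ lies in $\mathcal O$ if and only if $v_2(\det u)\geq0$. In that case either $uT=T$ and $uT^-=T^-$, or $uT\subseteq T^-$. Thus the action on $T/T^-$ is a surjection $\mathcal O\to\F_2$ with kernel $\mathfrak m=\{u:v_2(\det u)>0\}$. The group $v_2(\det D^*)$ contains $v_2(\det 2)=2^n$. If it equals $2^n\Z$, then $\mathfrak m=2\mathcal O$, so $\mathcal O$ has rank one and we are done.

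Otherwise some $u\in D$ has $v_2(\det u)=2^{n-1}$. The set $R$ is a union of $2^{n-1}$ pairs $\{\beta,2\gamma-\beta\}$. Let $T'\subset T$ be the preimage of the span of the pair sums $e_\beta+e_{2\gamma-\beta}$. The invariant lattice $u^{-1}T'$ has the same volume as $T$, so $T'=uT$ by (\ref{compare}). Consequently $uT^+$ is the only invariant lattice containing $T'$ with index $2$, and $uT^-$ is the only invariant sublattice of $T'$ of index $2$.

These two lattices can be written down. Choose $R'\subset R$ containing one element of each pair, and put $w=\sum_{\beta\in R'}e_\beta$. Then $\sigma w-w$ is the sum of the pair sums over those pairs at which $\sigma R'$ and $R'$ differ; let $k(\sigma)$ be the number of such pairs. It follows that $uT^+$ is generated by $T'$ and a lift of $w$, and that $uT^-$ is the preimage of the sums of an even number of pair sums. So $\sigma$ acts trivially on $uT^+/uT^-$ if and only if $k(\sigma)$ is even. On the other hand, $\sigma$ multiplies $\prod_{\beta\in R'}(\beta-\gamma)$ by $(-1)^{k(\sigma)}$, and
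\[
\prod_{\beta\in R'}(\beta-\gamma)^2=\prod_{\beta\in R'}(\phi(\beta)-c)=\phi^{n-1}(c)=a_n .
\]
Since $uT^+/uT^-\cong T^+/T^-$, comparison with (\ref{link}) shows that $a_na_{n+1}$ is a square in $L$, contrary to hypothesis.
\end{proof}

The same product controls traces modulo $4$.

\begin{lemma}\label{trace}
Suppose that $\sigma\in G_K$ fixes no root of $\phi^n$. Then $\tr(\sigma\mid V)\equiv0\bmod4$ if and only if $\sigma$ fixes $\sqrt{a_na_{n+1}}$.
\end{lemma}

\begin{proof}
By the Chebotarev density theorem applied to $K(J[4],\sqrt{a_na_{n+1}})$, we may assume that $\sigma$ is a Frobenius element at an odd prime at which $\gamma,c$ are integral, $F_n$ has separable reduction, and $a_na_{n+1}$ is a unit. Let $\F_q$ be the residue field and $\chi$ its quadratic character. Counting points on $B_n$ gives
\[
-\tr(\sigma\mid V)=\sum_{x\in\F_q,\;x\neq c}\chi\big((x-c)\phi^n(x)\big).
\]
All $q-1$ terms are $\pm1$, since $\phi^n$ has no root in $\F_q$. If $m$ of them equal $-1$, then the sum is $q-1-2m$. We have $\prod_{x\neq c}(x-c)=-1$. Moreover $\prod_{x\in\F_q}\chi(\phi^n(x))=\chi(a_n)$, because the factors at $x$ and $2\gamma-x$ agree. Removing the factor at $x=c$, we find
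\[
(-1)^m=\chi(-1)\,\chi(a_n)\,\chi(a_{n+1}).
\]
Thus $m\equiv\frac{q-1}2\bmod2$ if and only if $\chi(a_na_{n+1})=1$, which proves the lemma.
\end{proof}

Let $S$ consist of the archimedean places, the primes above $2$, the primes at which $\gamma$ or $c$ is not integral, and the primes dividing $a_1a_2a_3a_4a_5$. The next lemma contains all of our Diophantine input. The technique of bounding a level by turning squares in the critical orbit into integral points appears in work of Jones \cite{JonesDensity} and, with effective height bounds, of Hindes \cite{HindesUniform}.

\begin{lemma}\label{siegel}
Let $M/K$ be a finite extension.
\begin{enumerate}
\item For all large $n$, neither $a_{n+1}$ nor $a_na_{n+1}$ is a square in $M$.
\item Some prime outside $S$ divides some $a_t$.
\item For all large $n$, some $\sigma\in G_M$ satisfies $\tr(\sigma\mid V)\not\equiv0\bmod4$.
\end{enumerate}
\end{lemma}

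\begin{proof}
The points $(a_{n-1},\sqrt{a_{n+1}})$ and $(a_n,\sqrt{a_na_{n+1}})$ lie respectively on the curves
\begin{equation}\label{curves}
y^2=\phi^2(x)\qquad\text{and}\qquad y^2=x\,\phi(x).
\end{equation}
By stability the right-hand sides are separable, of degrees $4$ and $3$. By Siegel's theorem \cite[\S D.8]{HS}, each curve has finitely many points over $M$ that are integral outside $S$. The $a_n$ are distinct $S$-integers, so (1) follows. If every $a_t$ were an $S$-unit, then all of them would be squares in one finite extension of $K$. Hence (1) implies (2).

For (3), we first find a prime outside $S$ modulo which $0$ is not periodic. Recall that $\phi^j(0)\neq0$ for $j\geq1$, so if the orbit of $0$ is finite, then almost any prime will do. Suppose that this orbit is infinite, and let $S'$ be obtained from $S$ by adding the primes dividing $\phi(0)$. The polynomial $\phi^2(x)-\phi(x)$ has at least two distinct roots: either $\phi$ has two finite fixed points, or it has one, which has multiplier $1$ and hence two preimages. By the finiteness theorem for the unit equation \cite[\S D.8]{HS}, this polynomial takes $S'$-unit values at only finitely many $S'$-integers. So some prime outside $S'$ divides some $\phi^{j+2}(0)-\phi^{j+1}(0)$. Modulo this prime, $0$ is not fixed but is eventually mapped to a fixed point. It is therefore not periodic.

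Take a prime of $M$ above the one just found, with residue field $\F_q$. Then $\phi^q$ has no root $x\in\F_q$, for a repetition in $x,\phi(x),\dots,\phi^q(x)=0$ would make $0$ periodic. Hence a lift $\sigma_0\in G_M$ of Frobenius fixes no root of $\phi^q$. Let $M'$ be the splitting field of $\phi^q$ over $M$. By (1) applied to $M'$, for all large $n\geq q$ there is a $\sigma\in G_M$ that agrees with $\sigma_0$ on $M'$ and moves $\sqrt{a_na_{n+1}}$. Such a $\sigma$ fixes no root of $\phi^n$, and Lemma \ref{trace} applies.
\end{proof}

To use Lemma \ref{siegel} we need a field $M$ that is independent of $n$. It will come from the fact that inertia outside $S$ moves only a small part of $V$.

\begin{lemma}\label{inertia}
The following hold for all large $n$.
\begin{enumerate}
\item If $g\in G$ lies in the image of an inertia group above a prime outside $S$, then $\rank(g-1)<\frac14\dim V$.
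\item There is an $N\in\mathfrak g$ with $N^2=0$ and $0<\rank N<\frac14\dim V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\p\notin S$, extend it to $\bar K$, and denote reduction by a bar. The equation $y^2=F_n(x)$ gives a normal model of $B_n$ at $\p$ whose special fiber $X$ is geometrically integral. The identity component $\mathcal J^0$ of the N\'eron model of $J$ is $\operatorname{Pic}^0$ of a resolution of this model \cite[Theorem 9.5/4]{BLR}. By \cite[\S9.2]{BLR}, the abelian part of its special fiber has dimension at least the geometric genus $g'$ of $X$, and the toric part is nonzero if $X$ has a node. Moreover, the inertia invariants $V^I$ form the rational Tate module of this special fiber \cite[Lemma 2]{SerreTate}. In particular, $\dim V^I\geq2g'$.

Let $n\geq4$. We count the $\beta\in R$ for which $\bar\beta$ is a multiple root of $\bar\phi^n$. By the chain rule, $\phi^j(\beta)\equiv\gamma$ for some $0\leq j<n$. Take the largest such $j$ and put $t=n-j$. Then $a_t\equiv0$, so $t\geq6$. Also $a_i\not\equiv\gamma$ for $1\leq i<t$, so $\bar\gamma$ is a root of $\bar\phi^t$ of multiplicity exactly $2$. For a given $t$, this leaves two choices for $\phi^j(\beta)$ and at most $2^{n-t+1}$ choices for $\beta$. Summing over $t\geq6$ gives fewer than $2^{n-4}$ roots. Allowing for the factor $x-c$, we see that $\bar F_n$ has at least $2^n-2^{n-4}$ simple roots. Hence
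\[
\dim V^I\geq2g'\geq2^n-2^{n-4}-1>\tfrac34\cdot2^n,
\]
which proves (1).

For (2), use Lemma \ref{siegel} to fix $\p\notin S$ dividing some $a_t$, and take $t$ minimal. Then $a_i\not\equiv\gamma$ for $1\leq i<t$, since otherwise $a_{t-i}\equiv0$. So $\bar\gamma$ is a root of $\bar\phi^t$ of multiplicity exactly $2$, and $\bar c\neq\bar\gamma$. The latter means that $\bar\gamma$ has two distinct preimages under $\bar\phi$. At most one of them is periodic; let $w$ be one that is not. Then $w$ is neither $\bar\gamma$ nor a forward image of $\bar\gamma$. For $n>t$, choose $z$ with $\bar\phi^{n-t-1}(z)=w$. None of $z,\bar\phi(z),\dots,w$ equals $\bar\gamma$ or $\bar c$, so $z$ is a root of $\bar F_n$ of multiplicity exactly $2$.

Thus $X$ has a node. This remains true after passing to an extension over which $J$ is semistable, so the reduction there is bad and semistable. By the criterion of N\'eron--Ogg--Shafarevich \cite{SerreTate} and by \cite[Exp.~IX, 3.5]{SGA7}, the image of inertia contains an element $g\neq1$ with $(g-1)^2=0$. Now $N=g-1=\log g$ lies in $\mathfrak g$, and its rank is bounded by (1).
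\end{proof}

We can now determine $\mathbf G$. Let $M$ be the compositum of all extensions of $K$ of degree at most $4$ that are unramified outside $S$. It is a number field by Hermite's theorem. Choose $n_0\geq4$ so that the conclusions of Lemmas \ref{siegel} and \ref{inertia} hold for this $M$ and all $n\geq n_0$, and fix such an $n$.

\textbf{Step (1): $\mathbf G^0$ acts irreducibly on $\bar V$.} Suppose not. By Lemma \ref{lattice}, $G$ acts irreducibly. As $G/(G\cap\mathbf G^0)$ is a finite $2$-group, there is a chain $G=H_0\supset H_1\supset\dots\supset H_k=G\cap\mathbf G^0$ of normal subgroups of $G$, each of index $2$ in the preceding one. For some $i$, the space $\bar V$ is irreducible under $H_i$ and reducible under $H_{i+1}$. By Clifford's theorem it is then the sum of two non-isomorphic irreducible $H_{i+1}$-modules, and $G$ permutes these transitively. Their stabilizer corresponds to a quadratic extension $L/K$.

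Every $\sigma\in G_K\setminus G_L$ interchanges the two summands. Hence it has trace $0$, and its fixed space has dimension at most $\frac12\dim V$. By Lemma \ref{inertia}, $L$ is unramified outside $S$, so $L\subseteq M$. Since $\bar V$ is reducible under $G_L$, Lemma \ref{lattice} forces $\phi^n$ to be reducible over $L$. The elements of $G_K\setminus G_L$ interchange its two factors and therefore fix no root. By Lemma \ref{trace} they all fix $\sqrt{a_na_{n+1}}$. But they generate $G_K$, and $a_na_{n+1}$ is not a square in $K$. This is a contradiction.

It follows that $\mathfrak g$ is reductive with scalar center, and that $\s=[\mathfrak g,\mathfrak g]\subseteq\mathfrak{sp}(V)$ is semisimple and acts irreducibly on $\bar V$. The element $N$ of Lemma \ref{inertia} has trace zero and so lies in $\s$.

\textbf{Step (2): $\s$ is absolutely simple.} Write
\[
\s\otimes\bar\Q_2=\s_1\oplus\dots\oplus\s_r,\qquad\bar V=V_1\otimes\dots\otimes V_r,
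\]
where $\s_i$ is simple and $V_i$ is a faithful irreducible $\s_i$-module. Each $\dim V_i$ is even, because $\dim V=2^n$. Write $N=\sum N_i$ with $N_i\in\s_i$ nilpotent, and let $k_i\geq0$ be the largest integer with $N_i^{k_i}\neq0$ on $V_i$. Then $N^{k_1+\dots+k_r}$ is a nonzero multiple of $\bigotimes N_i^{k_i}$. Since $N^2=0$, only one $N_i$ is nonzero, say $N\in\s_1$. So $\s_1$ is the ideal generated by $N$. It is therefore defined over $\Q_2$, as are its conjugates under $G$.

Assume that $r\geq2$. If $G$ normalizes $\s_1$, put $H=G$. Otherwise let $H$ be an open subgroup of index $2$ containing the normalizer of $\s_1$, which exists as $G$ is pro-$2$. In either case the $H$-orbit of $\s_1$ is a proper subset of the simple factors.

We check that $H$ contains the image of every inertia group outside $S$. Let $Z\in\End(V_1)$ have distinct eigenvalues, and view it as an endomorphism of $\bar V$. If $g\in G\setminus H$, then $gZg^{-1}$ lies in $\End(V_j)$ for some $j\neq1$ and has the same eigenvalues. Hence
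\[
\tfrac12\dim V\leq\Big(1-\frac1{\dim V_1}\Big)\dim V=\rank(Z-gZg^{-1})\leq2\rank(g-1),
\]
and the assertion follows from Lemma \ref{inertia}.

Let $\mathcal A\subset\End(V)$ be the $\Q_2$-algebra generated by the $H$-conjugates of $\s_1\cap\s$, and let $\mathcal B$ be its centralizer. Grouping the factors $V_i$ gives $\bar V=W\otimes U$, with $\mathcal A\otimes\bar\Q_2=\End(W)$ and $\mathcal B\otimes\bar\Q_2=\End(U)$. Thus $\mathcal A$ and $\mathcal B$ are central simple, and $\dim W$ and $\dim U$ are even. By the Skolem--Noether theorem, each $h\in H$ can be written as $h=ab$ with $a\in\mathcal A^*$ and $b\in\mathcal B^*$, where $a$ is unique up to $\Q_2^*$.

Let $\lambda_i$ and $\mu_j$ be the eigenvalues of $a$ on $W$ and of $b$ on $U$, listed with multiplicity. They are the roots of the reduced characteristic polynomials of $a$ and $b$, which lie in $\Q_2[x]$. Since $h$ is unipotent modulo $2$, we have
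\begin{equation}\label{eigen}
\lambda_i\mu_j\equiv1\quad\text{for all }i,j
\end{equation}
modulo the maximal ideal of the valuation ring of $\bar\Q_2$. In particular the $\lambda_i$ all have the same valuation, and
\[
\nu(h):=v_2(\lambda_1)=\frac{v_2(\det(a\mid W))}{\dim W}\pmod{\Z}
\]
defines a homomorphism $H\to\Q/\Z$.

Let $\dagger$ be the adjoint involution of the Weil pairing. It acts as $-1$ on $\s$, so it preserves $\mathcal A$ and $\mathcal B$. As $h^\dagger h=(a^\dagger a)(b^\dagger b)$ is a scalar, $a^\dagger a$ lies in $\mathcal A\cap\mathcal B=\Q_2$. Taking reduced norms gives $\det(a\mid W)^2=(a^\dagger a)^{\dim W}$, and hence $2\nu=0$. So $H'=\ker\nu$ has index at most $4$ in $G$. It is open, because it contains all squares in the $2$-adic Lie group $H$.

Suppose that $h$ lies in the image of an inertia group outside $S$. By Lemma \ref{inertia}, more than half of the products $\lambda_i\mu_j$ equal $1$. Hence more than half of the $\lambda_i$ have a common value. That value has no other Galois conjugate, so it lies in $\Q_2$, and $\nu(h)=0$. Therefore the extension cut out by $H'$ is unramified outside $S$, and $H'$ contains the image of $G_M$.

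Finally, let $h\in H'$. After rescaling $a$ and $b$, all the $\lambda_i$ and $\mu_j$ are units. By (\ref{eigen}) the $\lambda_i$ are congruent to one another, and there is an even number of them, so $\sum\lambda_i\in2\Z_2$. Likewise $\sum\mu_j\in2\Z_2$. Thus
\[
\tr(h\mid V)=\Big(\sum\lambda_i\Big)\Big(\sum\mu_j\Big)\equiv0\bmod4\qquad\text{for all }h\in H'.
\]
This contradicts Lemma \ref{siegel}(3), and so $r=1$.

\textbf{Step (3): $\s=\mathfrak{sp}(V)$.} Here we use the rank of a square-zero element to eliminate cases, as in \cite{Lesin} and \cite{GajdaHindry}. Pink proved that the simple factors of the $\ell$-adic monodromy group of an abelian variety over a number field have type $A$, $B$, $C$ or $D$, and act through minuscule representations \cite[Corollary 5.11]{Pink}. So $\bar V$ is an exterior power of the standard representation in type $A$, the standard representation in type $C$ or $D$, or a spin or half-spin representation. A self-dual exterior power has dimension $\binom{2j}{j}$, which by Bertrand's postulate is a power of $2$ only for $j=1$. The standard representation in type $D$ is not symplectic.

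A spin representation in type $B$ is the restriction of a half-spin representation in type $D$. So it remains to rule out that $N\in\mathfrak{so}_{2m}$ acts on a half-spin representation, where $m=n+1\geq5$. Embed $N$ in an $\mathfrak{sl}_2$-triple with semisimple element $Y$. The eigenvalues of $Y$ on the standard representation are integers $\pm y_1,\dots,\pm y_m$. We may label them so that $y_1\geq\dots\geq y_{m-1}\geq|y_m|$ and so that the eigenvalues on $\bar V$ are the numbers $\frac12(\pm y_1\pm\dots\pm y_m)$ with an even number of minus signs. As $N\neq0$ and $N^2=0$, the largest of these is $1$, and its multiplicity is $\rank N$. Hence $\sum y_i=2$. If $y_m\neq0$, then $\sum y_i\geq m-2\geq3$. So $(y_i)$ is $(2,0,\dots,0)$ or $(1,1,0,\dots,0)$, and $\rank N$ is $\frac12\dim V$ or $\frac14\dim V$. Both contradict Lemma \ref{inertia}. Only the standard representation in type $C$ is left.

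\textbf{Step (4): conclusion.} We have shown that $\mathfrak g\supseteq\mathfrak{sp}(V)$. The similitude character of $G$ is the cyclotomic character, which has infinite image, so $\mathbf G=\GSp(V)$. The algebra $\End_{\bar K}(J)\otimes\Q_2$ embeds in the commutant of $\mathbf G^0$, and this gives part 1.

By Deligne \cite{Deligne}, $\mathbf G^0$ is contained in the Mumford--Tate group over $\Q_2$. Hence the Mumford--Tate group is $\GSp_{2^n}$, and the Mumford--Tate conjecture holds for $\ell=2$. If it holds for one prime, then it holds for all primes \cite[Theorem 4.3]{LarsenPink}. This is part 2.

Cadoret and Moonen \cite[Theorem A]{CadoretMoonen} show that if an abelian variety satisfies the Mumford--Tate conjecture and its $H_1$ is Hodge-maximal, then the adelic Galois image is open in the finite adelic points of the Mumford--Tate group. Hodge-maximality holds here because the Hodge cocharacter generates $\pi_1(\GSp_{2^n})\cong\Z$; see \cite[\S2]{CadoretMoonen}. This is part 3.

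It remains to note that $n_0$ is effective. The field $M$ is computable, and the two auxiliary primes in Lemma \ref{siegel} can be found by a finite search. The only other ingredient is a bound for the heights of $S$-integral points on the curves (\ref{curves}) over a given number field, and such a bound is given in \cite{Brindza}.
\end{proof}

\begin{remark}
The hypothesis on the critical orbit cannot be dropped. The polynomial $x^2-2$ is stable over $\Q$, but all of its Jacobians $J(B_n)$ have complex multiplication \cite{HindesCurves}. In this case $a_na_{n+1}=4$ for every $n\geq2$, so the conclusion of Lemma \ref{siegel}(1) fails.
\end{remark}

Theorem \ref{main} solves Hindes's decomposition problem for these polynomials, apart from one factor that does not depend on $n$.

\begin{corollary}\label{factors}
Let $\phi$ and $n_0$ be as in Theorem \ref{main}, and let $n\geq n_0$. Then
\[
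\End_{\bar K}(J(C_n))\otimes\Q\;\cong\;\big(\End_{\bar K}(J(C_{n_0}))\otimes\Q\big)\times\Q^{\,n-n_0}.
\]
Moreover, over $\bar K$ the curve $B_n$ has no non-constant map to a curve of smaller positive genus.
\end{corollary}

\begin{proof}
By (\ref{decomp}), $J(C_n)$ is isogenous to the product of $J(C_{n_0})$ and the $J(B_m)$ with $n_0\leq m<n$. The latter are absolutely simple with endomorphism ring $\Z$, and their dimensions are distinct and exceed $\dim J(C_{n_0})$. So there are no nonzero homomorphisms between different factors. The last statement follows from the absolute simplicity of $J(B_n)$.
\end{proof}

For particular polynomials one can also treat the levels below $n_0$. When $a_{n+1}$ has a primitive prime divisor, inertia contains a transvection, as in \cite{Hall}, and the basis $\{e_\beta\}$ gives a short argument.

\begin{proposition}\label{primitive}
Suppose that $\phi^n$ is irreducible over $K$. Let $\p\nmid2$ be a prime at which $\gamma$ and $c$ are integral, and which divides $a_{n+1}$ but none of $a_1,\dots,a_n$. Then the three conclusions of Theorem \ref{main} hold for $J(B_n)$.
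\end{proposition}

\begin{proof}
We keep the notation of the proof of Theorem \ref{main}. By the chain rule $\bar\phi^n$ is separable, and $\bar c$ is one of its roots, say $\bar c=\bar\beta$ with $\beta\in R$. So the special fiber $X$ has one node and no other singularity, and $J$ is semistable at $\p$ with toric dimension one. Hence $T^I=\delta^\perp$ for a primitive vector $\delta\in T$, and inertia acts by symplectic transvections along $\delta$, not all trivial. Thus $\mathfrak g$ contains the map $N_\delta:v\mapsto\langle v,\delta\rangle\delta$.

The image of $T^I$ in $J[2]$ is the $2$-torsion of $\mathcal J^0$. It contains $e_{\beta'}$ for every $\beta'\in R\setminus\{\beta\}$, because $(\beta',0)$ and $\infty$ reduce to smooth points of the irreducible curve $X$. The only nonzero vector orthogonal to all these $e_{\beta'}$ is $e_\beta+e_c$, so $\delta\equiv e_\beta+e_c\bmod 2$.

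Since $G_K$ is transitive on $R$, for every $\alpha\in R$ there is a conjugate $\delta_\alpha$ of $\delta$ with $\delta_\alpha\equiv e_\alpha+e_c\bmod2$, and $N_{\delta_\alpha}\in\mathfrak g$. Reduction modulo $2$ shows that the $\delta_\alpha$ form a basis of $T$, and that $\langle\delta_\alpha,\delta_{\alpha'}\rangle$ is a unit for $\alpha\neq\alpha'$. Now
\[
[N_{\delta_\alpha},N_{\delta_{\alpha'}}](v)=\langle\delta_{\alpha'},\delta_\alpha\rangle\big(\langle v,\delta_{\alpha'}\rangle\delta_\alpha+\langle v,\delta_\alpha\rangle\delta_{\alpha'}\big).
\]
These brackets and the $N_{\delta_\alpha}$ form a basis of $\mathfrak{sp}(V)\cong\operatorname{Sym}^2V$. Hence $\mathfrak g\supseteq\mathfrak{sp}(V)$, and Step (4) applies.
\end{proof}

For $x^2+c$ with $c$ an integer, this settles the decomposition problem at every level, with no congruence condition on $c$.

\begin{corollary}\label{integer}
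Let $\phi=x^2+c$, where $c$ is an integer and $-c$ is not a square. Then $J(B_n)$ is absolutely simple for every $n\geq1$, so (\ref{decomp}) is the decomposition of $J(C_n)$ into absolutely simple factors. If $c\neq-2$, then $J(B_n)$ has geometric endomorphism ring $\Z$ and open image for every $n\geq2$.
\end{corollary}

\begin{proof}
The curve $B_1$ has genus one, and the case $c=-2$ is in \cite{HindesCurves}. So let $n\geq2$ and $c\neq-2$. Then $\phi$ is stable \cite[Corollary 1.3]{Stoll}, and it is post-critically infinite since $c\notin\{0,-1,-2\}$. By a theorem of Doerksen and Haensch \cite{DH}, every $a_m$ with $m\geq3$ has a prime divisor that divides no earlier term. This prime is odd, because $a_2=c(c+1)$ is even. Now apply Proposition \ref{primitive} with $m=n+1$.
\end{proof}

For example, the Jacobians attached to $x^2+3$ have open image for all $n\geq2$. For an example outside Corollary \ref{integer}, take $\phi=x^2+12x+3$. All of its iterates are Eisenstein at $3$, and its critical orbit $-33,\,696,\dots$ is increasing. So Theorem \ref{main} applies, although we know no proof that almost all terms of this orbit have primitive prime divisors.

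Theorem \ref{main} does not imply Jones's conjecture. Openness of the image of $G_K$ in $\GSp(T)$ gives no control of its reduction modulo $2$, which is the Galois group of $\phi^n$. It would be interesting to have good bounds for the index of the $2$-adic image as $n$ grows. One would also like to allow $\phi^n$ to have a bounded number of irreducible factors. In that case $T/2T$ has several invariant lines, and the comparison (\ref{compare}) would have to be replaced by a different argument.

\begin{thebibliography}{99}

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{Brindza} B. Brindza, On $S$-integral solutions of the equation $y^m=f(x)$, \emph{Acta Math. Hungar.} 44 (1984).

\bibitem{CadoretMoonen} A. Cadoret and B. Moonen, Integral and adelic aspects of the Mumford--Tate conjecture, \emph{J. Inst. Math. Jussieu} 19 (2020).

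\bibitem{Deligne} P. Deligne, Hodge cycles on abelian varieties, in \emph{Hodge cycles, motives, and Shimura varieties}, Lecture Notes in Math. 900, Springer, 1982.

\bibitem{DH} K. Doerksen and A. Haensch, Primitive prime divisors in zero orbits of polynomials, \emph{Integers} 12 (2012).

\bibitem{GajdaHindry} W. Gajda and M. Hindry, Remarks on a theorem of Pink in presence of bad reduction, arXiv:2307.10140.

\bibitem{GNT} C. Gratton, K. Nguyen and T. Tucker, $ABC$ implies primitive prime divisors in arithmetic dynamics, \emph{Bull. London Math. Soc.} 45 (2013).

\bibitem{SGA7} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique} (SGA 7 I), Lecture Notes in Math. 288, Springer, 1972.

\bibitem{Hall} C. Hall, An open-image theorem for a general class of abelian varieties, with an appendix by E. Kowalski, \emph{Bull. London Math. Soc.} 43 (2011).

\bibitem{HindesCurves} W. Hindes, The arithmetic of curves defined by iteration, \emph{Acta Arith.} 169 (2015); arXiv:1305.0222.

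\bibitem{HindesUniform} W. Hindes, Galois uniformity in quadratic dynamics over $k(t)$, \emph{J. Number Theory} 148 (2015).

\bibitem{HS} M. Hindry and J. Silverman, \emph{Diophantine geometry: an introduction}, Springer, 2000.

\bibitem{JonesDensity} R. Jones, The density of prime divisors in the arithmetic dynamics of quadratic polynomials, \emph{J. London Math. Soc.} 78 (2008).

\bibitem{JonesSurvey} R. Jones, Galois representations from pre-image trees: an arboreal survey, \emph{Publ. Math. Besan\c{c}on} (2013).

\bibitem{LarsenPink} M. Larsen and R. Pink, Abelian varieties, $\ell$-adic representations, and $\ell$-independence, \emph{Math. Ann.} 302 (1995).

\bibitem{Lesin} A. Lesin, On the Mumford--Tate conjecture for abelian varieties with reduction conditions, arXiv:math/9506210.

\bibitem{Pink} R. Pink, $\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford--Tate conjecture, \emph{J. Reine Angew. Math.} 495 (1998).

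\bibitem{Schaefer} E. Schaefer, $2$-descent on the Jacobians of hyperelliptic curves, \emph{J. Number Theory} 51 (1995).

\bibitem{SerreTate} J.-P. Serre and J. Tate, Good reduction of abelian varieties, \emph{Ann. of Math.} 88 (1968).

\bibitem{Stoll} M. Stoll, Galois groups over $\Q$ of some iterated polynomials, \emph{Arch. Math.} 59 (1992).

\bibitem{Zarhin} Yu. Zarhin, Families of absolutely simple hyperelliptic jacobians, \emph{Proc. London Math. Soc.} 100 (2010).

\end{thebibliography}
\end{document}
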